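# Exact Phases, Coexistence, and Stripe Rigidity in Bose-Einstein Condensates with Three-Dimensional Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Gross-Pitaevskii ground states of a homogeneous pseudo-spin-1/2 condensate with cylindrically symmetric three-dimensional spin-orbit coupling, without assuming a form for the wave function. The result holds in the thermodynamic limit, for every spin-orbit anisotropy and every strength of the intraspecies repulsion, provided the components are miscible or weakly immiscible. Exactly four phases occur, and all four boundaries are of first order. The axial stripe is an exactly one-dimensional crystal with a modulated density. Its boundary with the polar plane wave departs from the known variational line and, at fixed density, opens into a coexistence region whose edges we calculate.

---

Synthetic spin-orbit coupling (SOC) allows a Bose gas to condense at finite momentum and to form stripes [1,2]. When two or three momentum components couple to the spin [3], the single-particle minimum is a ring or a sphere, and interactions must choose among infinitely many superpositions. Stripe and plane-wave states were identified for Rashba coupling in Ref. [4]. For three-dimensional (3D) SOC, Liao, Fialko, Brand, and Zülicke found four phases that meet at a tetracritical point [5], and Wu and Liao studied the isotropic Weyl case further [6]. Both of these works restrict the condensate to two opposite momenta.

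That restriction leaves open whether vortex lattices, Skyrmion crystals, or mixed textures have lower energy, especially near the tetracritical point, where a whole sphere of momenta is available. The higher harmonics of a stripe have been computed perturbatively for Raman coupling [7], and a one-dimensional reduction of the Rashba problem has been analyzed rigorously [8]. Neither approach compares the stripe with general 3D fields. Here we make that comparison and obtain the exact mean-field phase diagram in a region that contains a full neighborhood of the tetracritical point. The proof starts from the classical method of subtracting a divergence from the energy density, recently applied to chiral Skyrmions and lamellar phases [9]. The resulting density need not be positive pointwise, so we combine it with a rigidity estimate that is uniform in the volume.

***The model.*** — With $\hbar=2m=1$, the energy density of Ref. [5] is

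$$
\Psi^\dagger\big[\hat{\mathbf p}^2+\lambda(\boldsymbol\sigma_\perp\!\cdot\hat{\mathbf p}_\perp+\gamma\sigma_z\hat p_z)\big]\Psi+g(n_\uparrow^2+n_\downarrow^2)+2g_{\uparrow\downarrow}n_\uparrow n_\downarrow .
$$

We take $\gamma\ge0$, $g>0$, $g_{\uparrow\downarrow}>-g$, and a chemical potential $\mu>-\lambda^2/4$. Lengths are measured in units of $2/\lambda$ and densities in units of $n_*=(\mu+\lambda^2/4)/2g$. Define

$$
G=\frac{4gn_*}{\lambda^2},\qquad K=\frac{2(g_{\uparrow\downarrow}-g)n_*}{\lambda^2}>-G,\qquad R=(\boldsymbol\sigma\cdot\hat{\mathbf p}+1)\Psi .
$$

Up to a constant and a positive factor, the grand potential per volume is the spatial average $\langle\mathcal L\rangle$ of

$$
\mathcal L=|R|^2+G(n-1)^2+4Kn_\uparrow n_\downarrow-2(1-\gamma)\,\mathrm{Re}\,\Psi^\dagger\sigma_z\hat p_z\Psi ,\tag{1}
$$

where $n=n_\uparrow+n_\downarrow$. We also write $S_z=n_\uparrow-n_\downarrow$.

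Let $\omega$ be the infimum of $\langle\mathcal L\rangle$ over all periodic $H^1_{\rm loc}$ fields, with arbitrary period lattice. A *ground state* is a field attaining $\omega$. The number $\omega$ is also the thermodynamic limit for hard-wall cubes, since a field in a cube can be repeated periodically and a periodic field can be cut off. Aperiodic textures therefore cannot lower it.

At the tetracritical point $(\gamma,K)=(1,0)$, the states considered in Ref. [5] form the compact manifold $\mathcal Z$ of fields

$$
\Psi=e^{-i(\mathbf e\cdot\mathbf r)\,\mathbf e\cdot\boldsymbol\sigma}\eta,\qquad|\mathbf e|=|\eta|=1 .
$$

With $\kappa=\eta^\dagger(\mathbf e\cdot\boldsymbol\sigma)\eta$, they satisfy

$$
\langle S_z^2\rangle=\kappa^2e_z^2+\tfrac12(1-\kappa^2)(1-e_z^2),\qquad\langle\Psi^\dagger\sigma_z\hat p_z\Psi\rangle=-e_z^2 .\tag{2}
$$

***The phase diagram.*** — We keep the names of Ref. [5] for the plane-wave (PW) and stripe (SP) phases. States are listed up to translations, a global phase, and joint rotations of space and spin about the $z$ axis. Three phases have constant density:

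- PW-Polar: $\Psi\propto(e^{-i\gamma z},0)^T$ or $(0,e^{i\gamma z})^T$.
- SP-Polar: $\Psi\propto(e^{-i\gamma z},e^{i\gamma z})^T$.
- PW-Axial: $\Psi\propto e^{-ix}(1,1)^T$.

The PW-Polar state has

$$
n_P=1-\frac{1-\gamma^2}{2G},\qquad\omega_P=(1-\gamma^2)-\frac{(1-\gamma^2)^2}{4G}.
$$

To construct SP-Axial, insert $\Phi_*(x)=\rho\,(\cos\phi,-i\sin\phi)^T$ into Eq. (1). For every $\gamma$ this gives

$$
\mathcal L=\rho'^2+\rho^2(\phi'-1)^2+G(\rho^2-1)^2+K\rho^4\sin^22\phi .
$$

Take $\phi=qx+f(qx)$ and $\rho=1+h(qx)$, with $f$ odd, $h$ even, and both of period $\pi/2$. At $K=0$, the average of $\mathcal L$ has a nondegenerate minimum at $(q,f,h)=(1,0,0)$. The implicit function theorem continues it to a branch of critical points analytic in $K$. The Gross-Pitaevskii (GP) equation respects these parities and the form of $\Phi_*$, so the branch solves the full 3D equation.

At first order, $h=h_0+h_1\cos4qx$ and $f=f_1\sin4qx$. The coefficients minimize

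$$
\tfrac12K+4Gh_0^2+(8+2G)h_1^2+8f_1^2+K(2h_0-h_1+f_1).
$$

Thus $h_0=-K/4G$, $h_1=K/(16+4G)$, $f_1=-K/16$, and $q=1+O(K^2)$. The stripe has

$$
n_S=1-\frac K{2G}+O(K^2),\qquad
\omega_S=\frac K2-K^2\Big[\frac1{4G}+\frac1{32}+\frac1{8(4+G)}\Big]+O(K^3).
$$

The equation $\omega_P=\omega_S$ defines an analytic function $\gamma_c(K)$ with

$$
1-\gamma_c^2=\frac K2-K^2\Big[\frac3{16G}+\frac1{32}+\frac1{8(4+G)}\Big]+O(K^3).\tag{3}
$$

**Theorem.** *For every $G>0$ there is $K_0>0$, locally uniform in $G$, such that the ground states are exactly the following.*

1. *For $0<K<K_0$: SP-Axial if $0\le\gamma<\gamma_c(K)$, PW-Polar if $\gamma>\gamma_c(K)$, and both if $\gamma=\gamma_c(K)$. If $\gamma\ge1$, PW-Polar is the ground state for all $K>0$.*
2. *For $-G<K<0$: PW-Axial if $\gamma<1$, SP-Polar if $\gamma>1$, and both if $\gamma=1$.*
3. *For $K=0$: the superpositions, at the optimal density, of two opposite minima of the lower band.*

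Every boundary is a kink of $\omega$. Across $K=0$, $\partial_K\omega$ jumps from $1$ to $1/2$ for $\gamma<1$, and from $n^2$ to $0$ for $\gamma>1$. Across the other two lines, $\partial_\gamma\omega$ jumps from $0$ to $-2\gamma n$. In particular, the transition between the two axial phases, described as second order in Ref. [5], is first order in this thermodynamic sense.

At $\gamma_c$ the density also jumps, by $n_P-n_S=K/4G+O(K^2)$. For intermediate mean densities, the lowest energy is approached by macroscopic mixtures of the two phases. No periodic field attains it, because such a field would be a further ground state.

Let $n_0$ be the physical mean density, $\tilde g=(g_{\uparrow\downarrow}-g)n_0/\lambda^2$, and $G_0=4gn_0/\lambda^2$. Substituting $K=2\tilde g/n_P$ and $K=2\tilde g/n_S$ in Eq. (3) gives the edges of the coexistence region:

$$
\boxed{\,1-\gamma^2=\tilde g-\tilde g^2\Big[\frac18+\frac1{2(4+G_0)}\pm\frac1{4G_0}\Big]+O(\tilde g^3)\,}\tag{4}
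$$

The upper sign belongs to the PW-Polar edge. The variational energy of Ref. [5] gives the single line $1-\gamma^2=\tilde g$, which is the common tangent of these two curves.

***The tetracritical point.*** — We first classify the fields on which $\mathcal L$ vanishes at $(\gamma,K)=(1,0)$. In geometric language they are generalized Killing spinors [10] of constant trace. Periodicity cannot be assumed here, because we will apply the result to limits of growing cells.

**Lemma 1.** *A field on $\mathbb R^3$ with $R=0$ and $n=1$ belongs to $\mathcal Z$.*

*Proof.* The field is smooth, since $\nabla^2\Psi=-\Psi$. As $n=1$, we can write $\partial_j\Psi=-i\sum_lM_{lj}\sigma_l\Psi$ with a real matrix $M$. The equation $R=0$ says that $M$ is symmetric with trace 1. Equality of mixed derivatives gives

$$
\operatorname{curl}M=2N,
$$

where $N$ is the cofactor matrix and the curl acts on rows. The trace and the antisymmetric part of this equation give $\operatorname{tr}N=0$ and $\operatorname{div}M=0$. Hence

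$$
|M|^2=1,\qquad N=M^2-M,\qquad\nabla^2M=-2\operatorname{curl}N .
$$

Set $X=-\det M$. At a given point, rotate the axes so that $M=\operatorname{diag}(m_1,m_2,m_3)$. Define $t_1=m_2-m_3$ and $a_1=\partial_1M_{23}$, and cyclically. Each eigenvalue obeys $m_i^2(1-m_i)=X$, and $t_i^2=1+2m_i-3m_i^2$. It follows that

$$
\sum_im_i^kt_i^2=2,\ 9X,\ 6X,\ 4X\qquad(k=0,1,2,3).
$$

The square of $V=\sum_im_i^2t_i$ is the discriminant $4X-27X^2$, so $0\le X\le4/27$.

Constancy of $\operatorname{tr}M$ and $|M|^2$ gives $\partial_kM_{ii}=t_i\theta_k$ for some vector $\boldsymbol\theta$, and then $\nabla X=-V\boldsymbol\theta$. The curl equation gives $\partial_iM_{ik}=t_i\theta_k$ for $i\ne k$ (no sum), and $a_i=b+\frac23m_it_i$ for some number $b$. Since $\partial_kN_{ij}=(m_i+m_j-1)\partial_kM_{ij}$, we also have $\nabla^2M_{11}=2(m_2a_2-m_3a_3)$, and cyclically.

The identity $\nabla^2|M|^2=0$ now reads

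$$
|\nabla M|^2=2\sum_ia_i^2+\sum_k(6-2t_k^2)\theta_k^2=2\sum_im_it_ia_i=8X,
$$

or equivalently

$$
6b^2+\sum_k(4-4m_k+6m_k^2)\theta_k^2=\tfrac83X .\tag{5}
$$

Similarly, $-\nabla^2X=\nabla N:\nabla M+N:\nabla^2M$ becomes

$$
\begin{aligned}
-\nabla^2X&=2\sum_im_ia_i(m_it_i-a_i)+\sum_k\theta_k^2\Big[\sum_i(2m_i-1)t_i^2+2\sum_{i\ne k}(m_i+m_k-1)t_i^2\Big]\\
&=-2b^2-\tfrac23bV+\tfrac{16}9X+\sum_k(24X-4+4m_k-2m_k^2)\theta_k^2 .
\end{aligned}
$$

Use $\frac23bV\le b^2+V^2/9$ and eliminate $b^2$ by Eq. (5):

$$
-\nabla^2X\ge3X^2+\sum_k(24X-2+2m_k+m_k^2)\theta_k^2 .
$$

Equation (5) implies $|\boldsymbol\theta|^2\le X$, and so $|\nabla X|\le2X$. Therefore $X$ vanishes either everywhere or nowhere.

Suppose that $Y=\sqrt X>0$. We have $|\nabla Y|^2=(1-\frac{27}4X)|\boldsymbol\theta|^2$, $m_k\ge-Y$, and $Y\le2/\sqrt{27}<\ln\frac32$. Hence

$$
-\nabla^2Y\ge\tfrac32Y^3-\big(1-\tfrac{21}4Y\big)|\boldsymbol\theta|^2\ge\tfrac32Y^3-|\nabla Y|^2 .
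$$

The positive function $v=1-e^{-Y}$ thus satisfies $-\nabla^2v\ge v^3$ on $\mathbb R^3$, which is impossible [11]. To recall the argument, let $y(r)$ be $r$ times the spherical mean of $v$. Jensen's inequality gives $y''\le-y^3/r^2$. Being positive and concave, $y$ is nondecreasing, and so $y'\ge y^3/r$. Then $(y^{-2})'\le-2/r$, contradicting $y^{-2}>0$.

Thus $X=0$ and $\nabla M=0$. The eigenvalues are $1,0,0$, so $M=\mathbf e\otimes\mathbf e$ with constant $\mathbf e$. ∎

This settles the parameter ranges in which kinetic and interaction energies can be minimized together. Let $\Gamma=\max(1,\gamma)$. The single-particle energy is at least $-\Gamma^2$, and the quartic terms are $Gn^2+4Kn_\uparrow n_\downarrow=(G+K)n^2-KS_z^2$. Therefore

$$
\langle\mathcal L\rangle\ge G-\frac{(2G-1+\Gamma^2)^2}{4[G+\min(K,0)]}.
$$

Equality holds exactly when three conditions are met:

- The field is built from band minima.
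- Its density is the optimal constant.
- $n_\uparrow n_\downarrow=0$ if $K>0$, and $S_z=0$ if $K<0$.

For $\gamma>1$ the only minima are $\pm\gamma\hat{\mathbf z}$. For $\gamma\le1$ the first condition implies $R=0$, with no $z$ dependence if $\gamma<1$, so Lemma 1 and Eq. (2) apply. This proves parts 2 and 3 of the theorem, and part 1 for $\gamma\ge1$. In the remaining range, $K>0$ and $\gamma<1$, the three conditions are incompatible.

***Energy on the coexistence line.*** — Set $\gamma=\gamma_c(K)$ and $\omega_c=\omega_P=\omega_S$. Let $\mathcal W_K$ consist of the two circles of PW-Polar solutions and the three-parameter family of stripes.

We write $j^k\Psi$ for the list of derivatives of $\Psi$ up to order $k$ at a point. For $k=1,2$, the values $j^k\mathcal W_K$ form a compact manifold that is independent of the point and depends smoothly on small $K$. Indeed, at $K=0$ a state of $\mathcal Z$ is determined by $j^1\Psi$. The identifications among the stripe parameters are the same for all $K$, since they come from $\Phi_*(x+\pi/q)=-\Phi_*(x)$ and $\Phi_*(-x)=\sigma_z\Phi_*(x)$.

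Let $d(\mathbf r)$ be the distance from $j^2\Psi(\mathbf r)$ to $j^2\mathcal W_K$.

**Lemma 2.** *There is a vector field $\mathbf J_K(j^2\Psi)$, smooth in all arguments and zero at $K=0$, such that $\mathcal L-\omega_c-\nabla\cdot\mathbf J_K$ depends only on $j^2\Psi$ and is $O(d^2)$.*

*Proof.* Near the stripes, project $j^1\Psi$ to the nearest point of $j^1\mathcal W_K$. This defines local functions $\tau,\alpha,\chi$ and a reference spinor

$$
\Phi=e^{i\alpha}e^{-i\chi\sigma_z/2}\Phi_*(\tau).
$$

Put $\boldsymbol\nu=(\cos\chi,\sin\chi,0)$ and $\mathbf t=\hat{\mathbf z}\times\boldsymbol\nu$. The quantities $\Psi-\Phi$, $\nabla(\Psi-\Phi)$, $\nabla\tau-\boldsymbol\nu$, $\nabla\alpha$, and $\nabla\chi$ are all $O(d)$. The derivative of $\mathcal L$ with respect to $\partial_j\Psi$, evaluated on the reference stripe, is

$$
\Pi_j[v]=2\,\mathrm{Re}\,R^\dagger(-i\sigma_j)v-2(1-\gamma)\delta_{jz}\,\mathrm{Re}\,\Phi^\dagger(-i\sigma_z)v .
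$$

Let $\simeq$ denote equality up to a divergence and $O(d^2)$. Expand $\mathcal L$ about the stripe and use its GP equation to split off $\sum_j\partial_j\Pi_j[\Psi-\Phi]$. This leaves

$$
\mathcal L\simeq\mathcal L_*(\tau)+\mathbf A_\tau\cdot(\nabla\tau-\boldsymbol\nu)+\mathbf A_\alpha\cdot\nabla\alpha+\mathbf A_\chi\cdot\nabla\chi ,
$$

where $\mathcal L_*$ is the value of $\mathcal L$ on the stripe and $(\mathbf A_\beta)_j=\Pi_j[\partial_\beta\Phi]$. In the frame $(\boldsymbol\nu,\mathbf t,\hat{\mathbf z})$, these coefficients depend only on $\tau$.

At $\alpha=\chi=0$, the spinors $\Phi$, $R$, and $\partial_\tau\Phi$ have a real upper and an imaginary lower component. This real subspace is preserved by $i\sigma_x$, $\sigma_y$, and $\sigma_z$, while $\partial_\alpha\Phi$ and $\partial_\chi\Phi$ lie in its orthogonal complement. Hence $\mathbf A_\tau=A(\tau)\boldsymbol\nu$, and $\mathbf A_\alpha,\mathbf A_\chi\perp\boldsymbol\nu$. A quarter-period shift multiplies $\Phi$ and $R$ by $-i\sigma_x$ and reverses $\mathbf A_\alpha$, so $\mathbf A_\alpha$ has zero mean.

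The first integral of the stripe equation makes $\mathcal L_*-A$ constant. Stationarity in $q$ says that $A$ has zero mean, so this constant is $\omega_c$. With $P$ the zero-mean primitive of $A$,

$$
A\,\boldsymbol\nu\cdot\nabla\tau=\nabla\cdot(P\boldsymbol\nu)-P\,\mathbf t\cdot\nabla\chi .
$$

Every remaining term has the form $\mathbf b\cdot\nabla\beta$, with $\beta=\alpha$ or $\chi$ and $\mathbf b\perp\boldsymbol\nu$. If $\mathbf b$ has zero mean in $\tau$, let $\mathbf B$ be the zero-mean primitive of $\mathbf b\times\boldsymbol\nu$. Then $\operatorname{curl}\mathbf B=\mathbf b+O(d)$, so

$$
\mathbf b\cdot\nabla\beta=\nabla\cdot(\mathbf B\times\nabla\beta)+O(d^2).
$$

A nonzero mean occurs only for $\beta=\chi$. It is removed by the identities

$$
\mathbf t\cdot\nabla\chi=\nabla\cdot\boldsymbol\nu,\qquad\partial_z\chi=\nabla\cdot(\nabla\tau\times\boldsymbol\nu)+O(d^2).
$$

Thus $\mathcal L\simeq\omega_c$. Near PW-Polar the same expansion has only a phase coordinate. Its coefficient is the particle current, which vanishes, so again $\mathcal L\simeq\omega_c$.

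All the vector fields used are linear in $\Pi$, which is zero at $K=0$, and their divergences involve only $j^2\Psi$. Average them over the finitely many branches of the local coordinates. Then multiply by a smooth cutoff $\zeta(j^1\Psi)$ equal to 1 near $j^1\mathcal W_0$. ∎

At $K=0$ we have $\mathcal L=|\mathbf F_0|^2$, with $\mathbf F_0=(R,\sqrt G\,(n-1))$. Let $\pi_K$ be the projection onto $j^1\mathcal W_K$. The function $\mathbf F_K=\mathbf F_0-\zeta\,\mathbf F_0\circ\pi_K$ vanishes on $\mathcal W_K$, and Lemma 2 gives

$$
\mathcal L-\omega_c=\nabla\cdot\mathbf J_K+|\mathbf F_K|^2+K\mathcal E_K .\tag{6}
$$

Here $\mathcal E_K$ is smooth in $(K,j^2\Psi)$, including at $K=0$, and it vanishes together with its gradient on $j^2\mathcal W_K$.

On $\mathcal Z$ we have $\mathbf F_K=O(K)$. Average Eq. (6) and differentiate at $K=0$, using Eq. (2), $\gamma_c'(0)=-1/4$, and $\omega_c'(0)=1/2$. The result is

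$$
\langle\mathcal E_0\rangle=\tfrac12\kappa^2(1-e_z^2)+e_z^2(1-\kappa^2).\tag{7}
$$

This vanishes only on $\mathcal W_0$, where $\kappa^2=e_z^2\in\{0,1\}$. It grows quadratically in all transverse directions within $\mathcal Z$.

***Rigidity of the two phases.*** — We now extend this positivity from $\mathcal Z$ to all periodic GP solutions. For $K\ge0$ and $\gamma\le1$, such a solution obeys

$$
\tfrac12\nabla^2n\ge2n(Gn-G-1),
$$

because the SOC term is bounded below by $-|\nabla\Psi|^2-3n$. Hence $n\le1+1/G$. For bounded $K$, interior elliptic estimates then bound every derivative of $\Psi$, independently of the lattice.

**Lemma 3.** *There are $c,C>0$, independent of the lattice, such that for small $K>0$ every periodic GP solution at $\gamma=\gamma_c$ satisfies*

$$
\langle\mathcal E_K\rangle\ge c\langle d^2\rangle-C\langle|\mathbf F_K|^2\rangle .
$$

*Proof.* Let an overbar denote the mean over the sphere of radius $\pi$ about a point. That sphere projects uniformly onto an interval of length $2\pi$ along any axis. On $\mathcal Z$, the overbar therefore equals the spatial average. By Eq. (7), we can fix $c>0$ so that $\mathcal Q=\mathcal E_K-2cd^2$ satisfies

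$$
\overline{\mathcal Q}\ge0\quad\text{on }\mathcal Z\text{ at }K=0 .\tag{8}
$$

Fix a large radius $\ell\ge2\pi$, to be chosen below. We claim that there is an $m$ such that, for $K\le1/m$ and concentric balls with any center,

$$
\int_{B_\ell}\overline{\mathcal Q}+\frac c{27}\int_{B_{3\ell}}d^2+m\int_{B_m}|\mathbf F_K|^2\ge0 .\tag{9}
$$

Averaging over the center then proves the lemma.

Suppose that Eq. (9) fails at the origin for solutions $\Psi_m$ with $K_m\le1/m$, and put $\delta_m^2=\int_{B_{3\ell}}d^2$. Since $|\mathcal Q|\le Cd^2$, we have $\delta_m>0$ and

$$
\int_{B_m}|\mathbf F_{K_m}|^2\le C\delta_m^2/m .\tag{10}
$$

A subsequence converges locally, with all derivatives, to a field $\Psi_\infty$ with $\mathbf F_0=0$ on $\mathbb R^3$. By Lemma 1, $\Psi_\infty\in\mathcal Z$. If $\lim\delta_m>0$, the failure of Eq. (9) contradicts Eq. (8). So $\delta_m\to0$ and $\Psi_\infty\in\mathcal W_0$.

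*Linearization.* For $\mathbf r\in B_{3\ell}$, let $\Phi^{\mathbf r}\in\mathcal W_{K_m}$ be the solution for which $j^1\Phi^{\mathbf r}(\mathbf r)$ is nearest to $j^1\Psi_m(\mathbf r)$. The gradient of $\mathbf r\mapsto\Phi^{\mathbf r}$ is a smooth function of $(\mathbf r,j^2\Psi_m)$ that vanishes when $d=0$. It is therefore at most $C_\ell d$. Poincaré's inequality yields a single $\Phi_m\in\mathcal W_{K_m}$ with

$$
\|\Psi_m-\Phi_m\|_{L^2(B_{3\ell})}\le C_\ell\delta_m .
$$

Both fields solve the same elliptic equation. A subsequence of $(\Psi_m-\Phi_m)/\delta_m$ thus converges in $C^2_{\rm loc}(B_{3\ell})$ to a field $u$. By Eq. (10),

$$
(\boldsymbol\sigma\cdot\hat{\mathbf p}+1)u=0,\qquad\mathrm{Re}\,\Psi_\infty^\dagger u=0 .\tag{11}
$$

Moreover, $d/\delta_m$ tends to the length $d'$ of the component of $j^2u$ normal to $j^2\mathcal W_0$. Likewise, $\mathcal Q/\delta_m^2$ tends to a bounded quadratic form $\mathcal Q'$ in that component. We obtain

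$$
\int_{B_{3\ell}}d'^2\le1,\qquad\int_{B_\ell}\overline{\mathcal Q'}\le-\frac c{27}.\tag{12}
$$

*Solutions of the linear problem.* Let $T$ be time reversal. The maps $\Psi\mapsto c_1\Psi+c_2T\Psi$ with $|c_1|^2+|c_2|^2=1$ preserve $n$ and commute with $\boldsymbol\sigma\cdot\hat{\mathbf p}$. Together with a rotation, they bring $\Psi_\infty$ to $(e^{-iz},0)^T$. In this frame,

$$
u=(i\vartheta e^{-iz},\ \xi e^{iz})^T
$$

with $\vartheta$ real. The real and imaginary parts of $\nabla^2u=-u$ show that $\vartheta$ is harmonic and independent of $z$. Equation (11) then gives

$$
\xi=Z-\tfrac12We^{-2iz},\qquad W=(\partial_x+i\partial_y)\vartheta ,
$$

where $W$ and $Z$ are holomorphic functions of $x-iy$, independent of $z$.

The solutions with constant $W$ and $Z$ are exactly the tangent vectors of $\mathcal Z$. A constant $W$ rotates $\mathbf e$, while constant $\vartheta$ and $Z$ change $\eta$. For PW-Polar, the tangent space of $\mathcal W_0$ consists of the constants $\vartheta$. For a stripe it contains, in addition, one real line of values of $W$ (rotations about the laboratory $z$ axis) and one real line of values of $Z$ (the global phase).

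In either case, one fixed real component of $W$ and one of $Z$ vanish on this tangent space. They are bounded linear functions of $j^1u$, so they are at most $Cd'$. They are also harmonic, and by the Cauchy-Riemann equations their gradients control $\nabla W$ and $\nabla Z$. Caccioppoli's inequality gives

$$
\int_{B_{2\ell}}\big(|\nabla W|^2+|\nabla Z|^2\big)\le C\ell^{-2}.\tag{13}
$$

Here and below, $C$ is independent of $\ell$.

*Comparison.* For $\mathbf r\in B_\ell$, let $u^{\mathbf r}$ be the tangent vector of $\mathcal Z$ with the same $\vartheta,W,Z$ as $u$ at $\mathbf r$. Interior estimates for harmonic functions bound $j^2(u-u^{\mathbf r})$ on $B_\pi(\mathbf r)$ by $C\epsilon(\mathbf r)$, where

$$
\epsilon(\mathbf r)^2=\int_{B_{2\pi}(\mathbf r)}\big(|\nabla W|^2+|\nabla Z|^2\big).
$$

Expanding Eq. (8) to second order along $\mathcal Z$ shows that $\overline{\mathcal Q'}\ge0$ for $u^{\mathbf r}$. For $u$ itself, therefore,

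$$
\overline{\mathcal Q'}\ge-C\epsilon\,(\overline{d'}+\epsilon).
$$

By Eq. (13) and the first inequality in Eq. (12), $\int_{B_\ell}\overline{\mathcal Q'}\ge-C/\ell$. For $\ell>27C/c$, this contradicts the second inequality in Eq. (12). ∎

The same argument allows $G$ to vary in a compact subset of $(0,\infty)$ along the sequence, so the constants are locally uniform in $G$.

We can now finish the proof of the theorem. On any fixed lattice, a minimizer exists by the direct method and is a smooth GP solution. At $\gamma_c$, Eq. (6) and Lemma 3 give

$$
\langle\mathcal L\rangle-\omega_c\ge(1-CK)\langle|\mathbf F_K|^2\rangle+cK\langle d^2\rangle .
$$

For small $K>0$ this proves $\omega=\omega_c$. Equality forces $d=0$, so that $\Phi^{\mathbf r}$ is constant and $\Psi\in\mathcal W_K$.

For $\gamma<\gamma_c$, put $t=\gamma/\gamma_c$ and $\Psi^t(\mathbf r)=\Psi(x,y,tz)$. Then

$$
\langle\mathcal L\rangle_\gamma[\Psi]=\langle\mathcal L\rangle_{\gamma_c}[\Psi^t]+(1-t^2)\langle|\partial_z\Psi|^2\rangle\ge\omega_S+(1-t^2)\langle|\partial_z\Psi|^2\rangle .
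$$

The inequality extends to $\gamma=0$ by continuity. The stripe attains $\omega_S$, so every ground state is independent of $z$. It is then also a ground state at $\gamma_c$, and hence a stripe.

For $\gamma_c<\gamma<1$, write $\Psi(\mathbf r)=\tilde\Psi(x,y,\gamma z)$ and $\langle\mathcal L\rangle=G-\mathcal A+\mathcal B$, with $\mathcal A$ quadratic and $\mathcal B$ quartic in the field. Optimizing the amplitude shows that PW-Polar is a ground state exactly when

$$
\mathcal A\le(2G-1+\gamma^2)\sqrt{\mathcal B/G}\quad\text{for all }\tilde\Psi .
$$

Both sides are affine in $\gamma^2$. The inequality holds at $\gamma_c$ and at $1$, and therefore between them. A ground state gives equality at an interior point, which forces equality at $\gamma=1$. There the only ground states are PW-Polar. This completes the proof. ∎

***Experimental relevance.*** — The theorem describes the bulk of a large flat-bottomed trap, such as that of Ref. [12], and gives two signatures absent from the two-momentum description. First, the axial stripe has a total-density modulation at wave number close to $2\lambda$, with relative amplitude $\tilde g/(4+G_0)$ to leading order. Second, between the curves of Eq. (4) the gas separates into striped and fully polarized regions. The polarized region is denser by a fraction $(g_{\uparrow\downarrow}-g)/8g$, again to leading order.

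These statements concern the mean-field functional and do not include quantum fluctuations. The constant $K_0$ comes from a compactness argument and is not explicit. For $\gamma<1$ and strong immiscibility, the exact phase diagram remains open.
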